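\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bernoulli and Euler polynomials of large order]{Asymptotic behavior and zeros of the Bernoulli and Euler polynomials of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit distribution of the zeros of the generalized Bernoulli and Euler polynomials of degree $n$ and order $a\geq1$ whenever $a/n$ has a finite limit $\lambda$. For positive $\lambda$ below a critical value, the scaled zeros approach a tree formed by a real segment and four analytic arcs. From the critical value on, they approach a segment. The critical value is $1$ for the Bernoulli polynomials and $2.2767\ldots$, the inverse square of the Laplace limit, for the Euler polynomials. We find the densities, uniform asymptotic formulas for the polynomials, and the asymptotic number of real zeros. This solves \v{S}tampach's problem on the transition between the Bernoulli polynomials of the first and second kind.
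\end{abstract}

\maketitle

\section{Introduction}

N\"orlund's Bernoulli and Euler polynomials of order $a$ are given by the expansions
\begin{equation}
 \sum_{n=0}^{\infty}B_{n}^{(a)}(x)\frac{t^{n}}{n!}=\left(\frac{t}{e^{t}-1}\right)^{a}e^{xt},
 \qquad
 \sum_{n=0}^{\infty}E_{n}^{(a)}(x)\frac{t^{n}}{n!}=\left(\frac{2}{e^{t}+1}\right)^{a}e^{xt},
 \label{eq:gen}
\end{equation}
see~\cite{norlund}. The order $a=1$ gives the classical polynomials, and $B_{n}^{(n)}(x+1)$ are the Bernoulli polynomials of the second kind.

The zeros behave very differently in these two cases. Only about $2n/(\pi e)$ zeros of $B_{n}^{(1)}$ are real~\cite{inkeri}. After division by $n$, the others gather along two arcs of Szeg\H{o} curves. The limit distribution was found by Boyer and Goh~\cite{bg-euler}, who later treated general Appell sequences with a fixed generating function~\cite{bg-appell}; see also~\cite{dilcher,mangual}. The zeros of $B_{n}^{(n)}$ are all real and become uniformly distributed, as was shown by \v{S}tampach~\cite{stampach}. Expansions in which one of the parameters $n$, $a$ is large and the other is fixed are due to L\'opez and Temme~\cite{lt99,lt10}.

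In~\cite[Sec.~3.4]{stampach}, \v{S}tampach asked how one picture turns into the other. He considered the polynomials
\begin{equation}
 \zeta\mapsto B_{n}^{(1-\lambda+\lambda n)}(n\zeta), \quad 0\leq\lambda\leq1,
 \label{eq:problem}
\end{equation}
suggested that their limit zero distribution is absolutely continuous on curves and continuous in~$\lambda$, and asked for its support and density. He also observed numerically that $E_{n}^{(n)}$ has non-real zeros. To our knowledge, even the existence of the limit has been open for $0<\lambda<1$.

We solve this problem for both families and for every ratio $\lambda=\lim a/n\in[0,\infty)$. In the variable $z=(2x-a)/n$, the answer is expressed through the solutions $s$ of
\[
 z=\lambda\coth s+\frac{1-\lambda}{s} \quad\mbox{(Bernoulli)}, \qquad z=\lambda\tanh s+\frac{1}{s} \quad\mbox{(Euler)}.
\]
For $\lambda>0$, these equations define a compact set $K_{\lambda}$, which we determine in Theorem~\ref{thm:tree}. Below a critical value $\lambda_{c}$, it has the shape of the letter H: a real segment with two arcs issuing from each end. For $\lambda\geq\lambda_{c}$, it is a segment. We have $\lambda_{c}=1$ for the Bernoulli polynomials and $\lambda_{c}=2.2767\ldots$ for the Euler polynomials.

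Next, we obtain the asymptotic behavior of the polynomials in the whole complement of $K_{\lambda}$ (Theorem~\ref{thm:outer}). It follows that all zeros approach $K_{\lambda}$ and are distributed on it with an explicit density (Theorem~\ref{thm:zeros}). The measure of Boyer and Goh persists for all orders $1\leq a=o(n)$ (Theorem~\ref{thm:zero-ratio}), and the limit measures form a continuous family (Corollary~\ref{cor:transition}). Finally, for $0<\lambda<\lambda_{c}$ we count the real zeros up to a bounded error (Theorem~\ref{thm:real}). In particular, a positive proportion of the zeros of $E_{n}^{(n)}$ is non-real.

A part of the Bernoulli case $\lambda>1$ was known. For integer $a>n$, the polynomial $B_{n}^{(a)}$ is a multiple of a derivative of $B_{a}^{(a)}$, so the weak limit follows from results on repeated differentiation of real-rooted polynomials~\cite{hk}. The theorem of Campbell and Jalowy~\cite{cj} on Appell polynomials concerns entire generating functions close to the Laguerre--P\'olya class and does not apply to~\eqref{eq:gen} with $a>0$.

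We use the saddle point method. Selecting the relevant saddle points by means of level sets is an established idea, applied to zeros of polynomials in~\cite{bhs,hjk,hs}. In particular, our function $U$ is an analogue of the barrier level of H\"agg and Shapiro~\cite{hs}, and Section~\ref{sec:dominant} is close to their treatment. The saddle point equations in those papers are algebraic. Ours have infinitely many solutions and branch points, and the main work is to prove that at most three solutions ever matter and to find the global shape of the set where they compete. The key step is Lemma~\ref{lem:strip}.

\section{Asymptotic behavior and zeros of the polynomials of large order}

The two families are treated together, with the notation
\[
\begin{array}{llllll}
 \mbox{(B)} & P=B, & g(s)=s/\sinh s, & \rho=\pi, & q=1-\lambda, & \lambda_{c}=1,\\[2pt]
 \mbox{(E)} & P=E, & g(s)=1/\cosh s, & \rho=\pi/2, & q=1, & \lambda_{c}=\sigma_{*}^{-2}\cosh^{2}\sigma_{*}.
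\end{array}
\]
Here $\sigma_{*}=1.1996\ldots$ is the positive root of $\sigma\tanh\sigma=1$, at which $\sigma^{-1}\cosh\sigma$ is minimal. Note that $q>0$ whenever $\lambda<\lambda_{c}$. For $\lambda>0$, put
\[
 p_{n,\lambda}(z):=\frac{2^{n}}{n!}P_{n}^{(\lambda n)}\!\left(\frac{n(\lambda+z)}{2}\right)\!.
\]
This polynomial has the parity of $n$ and the leading coefficient $n^{n}/n!$. The substitution $t=2s$ in~\eqref{eq:gen} gives
\begin{equation}
 p_{n,\lambda}(z)=\frac{1}{2\pi\ii}\oint e^{n\Phi(s)}\frac{\dd s}{s}, \qquad \Phi(s)=\Phi(s;z):=zs+\lambda\log g(s)-\log s,
 \label{eq:cauchy}
\end{equation}
with a small circle around the origin as the contour. The function $\log g$ vanishes at $0$ and is analytic in the plane slit along the half-lines $\pm\ii[\rho,\infty)$.

We write $s=\sigma+\ii\tau$ and $z=x-\ii y$. The height function
\[
 h(s):=\Re\Phi(s)=x\sigma+y\tau-\lambda\log|\sinh(s-\ii\rho)|-q\log|s|
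\]
equals $+\infty$ on $\Pi:=\{0\}\cup\{\pm\ii(\rho+k\pi)\mid k=0,1,\dots\}$, is harmonic elsewhere, and is superharmonic in $\C$. We have $\Phi'=z-F$, where
\[
 F(s):=\lambda\coth(s-\ii\rho)+\frac{q}{s}=\frac{1}{s}+\lambda\sum_{\omega\in\Pi\setminus\{0\}}\frac{1}{s-\omega}
\]
with symmetric summation. The \emph{saddle points} are the solutions of $F(s)=z$. We put $A(s):=-s^{2}F'(s)$ and record three immediate facts.
\begin{enumerate}[(F1)]
 \item $\Re F(s)$ has the sign of $\sigma$.
 \item $F(\ii\tau)=-\ii f(\tau)$, where $f'<0$ and $f$ decreases from $+\infty$ to $-\infty$ between consecutive poles. Hence $\tau\mapsto h(\ii\tau)$ is convex between consecutive poles.
 \item $\partial_{\sigma}h=x-\Re F$ and $\partial_{\tau}h=y+\Im F$. If $x,y\geq0$, then $h$ does not decrease when $\sigma$ is replaced by $|\sigma|$ or $\tau$ by $|\tau|$. We call these replacements \emph{folding}.
\end{enumerate}
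Everything is symmetric under $z\mapsto-z$ and $z\mapsto\bar z$, so we usually take $z$ in the closure of the quadrant $Q:=\{x-\ii y\mid x,y>0\}$.

\subsection{Dominant saddle points}\label{sec:dominant}

For $c\in\R$, let $W_{c}$ be the component of $\{h>c\}$ that contains the origin. Call $c$ \emph{admissible} if $W_{c}$ is bounded and contains no other point of $\Pi$. All large $c$ are admissible, and no $c$ below the minimum of $h$ on $[0,\ii\rho]$ is. We define
\[
 U=U_{\lambda}(z):=\inf\{c\mid c\mbox{ is admissible}\}, \qquad W:=W_{U}=\bigcup_{c>U}W_{c}.
\]
A saddle point on $\partial W$ is called \emph{dominant}. For $z\in\overline{Q}$, folding maps each $W_{c}$ into itself.

\begin{lem}\label{lem:basic}
 \begin{enumerate}[{\upshape i)}]
  \item $W$ is simply connected, contains no saddle point, and does not meet the half-lines $\pm\ii[\rho,\infty)$.
  \item On a path from $0$ to a saddle point, $\min h\leq U$. On a Jordan curve with $0$ in its interior and the rest of $\Pi$ in its exterior, $\max h\geq U$.
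  \item $U$ is upper semicontinuous in $z$.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be admissible. By the minimum principle, $W_{c}$ is simply connected. Hence $e^{-\Phi}$ is a single-valued proper map of $W_{c}$ onto the disc of radius $e^{-c}$. It has one simple zero, so it is conformal and $W_{c}$ contains no saddle point. By (F2), each point of the half-lines can be joined to a non-zero point of $\Pi$ with $h$ non-decreasing. This proves (i) and the first part of (ii). For the second part, note that $W_{c}$ lies inside the curve if $c\geq\max h$. To get (iii), apply (ii) to $\partial W_{c}$ with $c>U$. This is a Jordan curve, being the conformal preimage of a circle.
\end{proof}

If a simple saddle point $s(z)$ is continued analytically, then
\begin{equation}
 \frac{\dd}{\dd z}\Phi(s(z);z)=s(z).
 \label{eq:deriv}
\end{equation}
Thus the heights of two distinct simple saddle points are harmonic functions of $z$ with distinct gradients.

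\begin{lem}\label{lem:local}
Suppose that $W$ is bounded for the parameters $(z_{0},\lambda_{0})$. Then $\partial W$ is a Jordan curve containing at least one saddle point.

Suppose further that the dominant saddle points are simple, and let $s_{1},\dots,s_{m}$ be their continuations in $(z,\lambda)$. Then, in a neighborhood of $(z_{0},\lambda_{0})$, the domain $W$ is bounded, $U=\max_{j}h(s_{j})$, and the dominant saddle points are exactly those $s_{j}$ that attain the maximum. Uniformly in this neighborhood,
\begin{equation}
 p_{n,\lambda}(z)=\sum_{j=1}^{m}\frac{e^{n\Phi(s_{j})}}{\sqrt{2\pi nA(s_{j})}}\left(1+O\left(\frac{1}{n}\right)\right)\!, \quad n\to\infty,
 \label{eq:local}
\end{equation}
with continuous branches of the square roots that do not depend on $n$.
\end{lem}

\begin{proof}
Let $t\in\partial W$ and let $\Phi-\Phi(t)$ vanish to order $k$ at $t$. A neighborhood of $t$ splits into $k$ sectors where $h>U$, alternating with $k$ sectors where $h<U$. Exactly one sector belongs to $W$. Indeed, if two did, a Jordan curve in $W\cup\{t\}$ would enclose points with $h<U$, contrary to the minimum principle. So $\overline{W}$ is a compact bordered surface with simply connected interior, and $\partial W$ is a Jordan curve.

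Push $\partial W$ slightly outward, keeping the saddle points fixed and leaving each of them along the steepest descent curves in the two sectors adjacent to $W$. We get a Jordan curve $\gamma$ on which $h<U$ except at the dominant saddle points. It encloses no saddle point and no non-zero point of $\Pi$. By Lemma~\ref{lem:basic}(ii), a dominant saddle point must exist.

Now let these points be simple. Near $s_{j}$, write $\Phi=\Phi(s_{j})+v^{2}$, with a local coordinate $v$ that depends analytically on the parameters. At $(z_{0},\lambda_{0})$, the curve $\gamma$ follows the imaginary $v$-axis. We also choose a path in $W$ from $0$ to $s_{j}$ that ends along the real $v$-axis. For nearby parameters, deform the curve and the paths slightly so that they still follow these axes.

Outside fixed small discs around the $s_{j}$, we then have $h<U_{\lambda_{0}}(z_{0})-\delta$ on $\gamma$ and $h>U_{\lambda_{0}}(z_{0})+\delta$ on the paths, for some $\delta>0$. Hence $\max_{\gamma}h=\max_{j}h(s_{j})$, and $h>h(s_{j})$ on the $j$th path except at its end. Lemma~\ref{lem:basic}(ii) gives $U=\max_{j}h(s_{j})$. The domain $W$ lies inside $\gamma$, where there is still no saddle point, and $s_{j}\in\partial W$ exactly when $h(s_{j})=U$.

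Finally, the contour in~\eqref{eq:cauchy} can be deformed to $\gamma$. Laplace's method in the variable $v$, see~\cite[Chp.~4]{olver}, gives the terms of~\eqref{eq:local}, since $\Phi''=-F'$. The rest of $\gamma$ contributes an exponentially smaller amount.
\end{proof}

\begin{lem}\label{lem:large}
For every $\Lambda>0$, there is $M$ with the following property. If $|z|\geq M$ and $0<\lambda\leq\Lambda$, then there is a single dominant saddle point. It is simple, it equals $1/z+O(z^{-2})$, and~\eqref{eq:local} holds uniformly, with $\sqrt{A}\to1$ as $z\to\infty$.
\end{lem}

\begin{proof}
In the variable $w=zs$, the phase is $w-\log w+\lambda\log g(w/z)$ plus a constant. The last term is $O(z^{-2})$ for $|w|\leq2$. The phase $w-\log w$ has the single saddle point $w=1$, with the unit circle as the contour and $(0,1]$ as the path. The perturbation argument of the previous proof now applies.
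\end{proof}

\subsection{Localization of the dominant saddle points}

Throughout this subsection, $z\in\overline{Q}$. We put $b:=\rho+\pi/2$.

\begin{lem}\label{lem:strip}
If $\lambda<\lambda_{c}$, then $W$ lies in the strip $|\tau|<b$.
\end{lem}

\begin{proof}
Suppose not. By folding, some admissible $W_{c}$ meets $\{\tau\geq b\}$. Let $p$ maximize $h$ on the compact set $\overline{W_{c}}\cap\{\tau\geq b\}$. Then $p\in W_{c}$, and $p=\sigma_{0}+\ii b$ by the maximum principle. By folding, we may assume $\sigma_{0}\geq0$. We have $\partial_{\sigma}h(p)=0$ and $\partial_{\tau}h(p)\leq0$, that is,
\[
 x=\Re F(p), \qquad y\leq-\Im F(p), \qquad\mbox{where } F(p)=\lambda\tanh\sigma_{0}+\frac{q}{p}.
\]
Hence $\Re(z(t-p))\geq\Re(F(p)(t-p))$ whenever $\Im t\leq b$. For such $t$, this gives
\begin{equation}
 h(t)-h(p)\geq qD_{0}(t)+\lambda D_{1}(t),
 \label{eq:D}
\end{equation}
where
\[
 D_{0}(t):=\Re\frac{t-p}{p}-\log\left|\frac{t}{p}\right|, \qquad
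 D_{1}(t):=\Re(t-p)\tanh\sigma_{0}-\log\frac{|\sinh(t-\ii\rho)|}{\cosh\sigma_{0}}.
\]
We construct a path from $p$ to the half-line $\ii[\rho,\infty)$ on which $D_{0},D_{1}\geq0$. Since $q>0$, this path lies in $W_{c}$ by~\eqref{eq:D}, which contradicts Lemma~\ref{lem:basic}(i).

First follow the diagonal $t=p-(1+\ii)v$ for $0\leq v\leq\min(\sigma_{0},\pi/2)$. Both functions and their gradients vanish at $p$, and
\[
 \frac{\dd^{2}D_{0}}{\dd v^{2}}=\frac{2\Im t^{2}}{|t|^{4}}\geq0, \qquad
 \frac{\dd^{2}D_{1}}{\dd v^{2}}=\frac{2\Im\sinh^{2}(t-\ii\rho)}{|\sinh(t-\ii\rho)|^{4}}\geq0,
\]
because $t$ and $\sinh(t-\ii\rho)$ lie in the closed first quadrant. So $D_{0},D_{1}\geq0$ on the diagonal. If $\sigma_{0}\leq\pi/2$, the diagonal ends on the half-line and we are done.

Otherwise it ends at $\sigma_{1}+\ii\rho$ with $\sigma_{1}=\sigma_{0}-\pi/2$, and we continue horizontally to $\ii\rho$. For $t=\sigma+\ii\rho$ with $0<\sigma\leq\sigma_{1}$,
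\[
 D_{1}(t)\geq\sigma-\sigma_{0}+\log\frac{\cosh\sigma_{0}}{\sinh\sigma}=\log\frac{1+e^{-2\sigma_{0}}}{1-e^{-2\sigma}}>0.
\]
The derivative of $D_{0}$ with respect to $\sigma$ is $\sigma_{0}/|p|^{2}-\sigma/(\sigma^{2}+\rho^{2})$. It has the sign of a quadratic polynomial that is positive at $0$ and negative at $\sigma_{0}$. Thus $D_{0}$ first increases and then decreases on $[0,\sigma_{0}]$, and its minimum on $[0,\sigma_{1}]$ is attained at an end-point. We already know that $D_{0}(\sigma_{1}+\ii\rho)\geq0$. At the other end, minimization over $|p|$ gives
\[
 D_{0}(\ii\rho)=\frac{\rho b}{|p|^{2}}-1+\log\frac{|p|}{\rho}\geq\frac{1}{2}\log\frac{2b}{e\rho}.
\]
This is positive, since $2b/\rho$ equals $3$ in case (B) and $4$ in case (E).
\end{proof}

For $\lambda\geq\lambda_{c}$, a smaller domain suffices. Put
\[
 R:=\{|\tau|<\pi/2\} \ \mbox{ in case (B)}, \qquad R:=\{|\tau|<\pi/2,\ \sigma\tanh\sigma<\tau\cot\tau\} \ \mbox{ in case (E)}.
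\]
In case (E), the part of $\partial R$ in the first quadrant is a decreasing arc from $\ii\pi/2$ to $\sigma_{*}$.

\begin{lem}\label{lem:R}
Let $\lambda\geq\lambda_{c}$. Then $W\subset R$. Moreover, $\Im F>0$ on the part of $\partial R$ in the open first quadrant, except in case {\rm(B)} with $\lambda=1$, where $\Im F=0$ there.
\end{lem}

\begin{proof}
In case (B), $\Im F=(\lambda-1)\tau/|s|^{2}$ on the line $\tau=\pi/2$. In case (E), the quotient $s^{-1}\cosh s$ is real on the arc and equals both $\sigma^{-1}\cosh\sigma\cos\tau$ and $\tau^{-1}\sinh\sigma\sin\tau$. Since $\Im\tanh s=\sin\tau\cos\tau/|\cosh s|^{2}$, we get
\[
 \Im F=\frac{\tau}{|s|^{2}}\left(\frac{2\lambda\sigma}{\sinh2\sigma}-1\right)\!.
\]
This is positive for $0<\sigma<\sigma_{*}$, because $\lambda_{c}=\sinh(2\sigma_{*})/(2\sigma_{*})$.

Let $y>0$ and suppose that an admissible $W_{c}$ is not contained in $R$. The maximum of $h$ on $\overline{W_{c}}\setminus R$ is attained at a point $p\in W_{c}\cap\partial R$, which we may take in the closed first quadrant. The points just above $p$ lie outside $R$, and $\partial_{\tau}h(p)=y+\Im F(p)>0$. This is a contradiction.

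Let $y=0$. If $W\not\subset R$, there is a path from $0$ to the exterior of $R$ on which $\min h>U$. By Lemma~\ref{lem:basic}(iii), the same holds for small $y>0$, which we have excluded.
\end{proof}

\begin{lem}\label{lem:position}
Exclude case {\rm(B)} with $\lambda=z=1$. Then $W$ is bounded, and the following holds.
\begin{enumerate}[{\upshape i)}]
 \item If $y>0$, all dominant saddle points have $\tau>0$.
 \item If $x=0$ and $y>0$, there is one dominant saddle point. If $z=0$, there are two, $\pm\ii\tau_{0}$ with $0<\tau_{0}<\rho$. All these points are simple.
 \item If $z>0$, a real dominant saddle point is the smallest positive saddle point.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:strip} and~\ref{lem:R}, $W$ lies in the strip $|\tau|<b$. By folding, it suffices to bound $\sigma$ from above. In the strip, as $\sigma\to\infty$,
\[
 h=(x-\lambda)\sigma-q\log\sigma+O(1), \qquad F=\lambda+q/s+O(e^{-2\sigma}).
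\]
If $x<\lambda$, or $x=\lambda$ and $q>0$, then $h\to-\infty$. If $x>\lambda$, or $x=\lambda$ and $q<0$, then $\partial_{\sigma}h>0$ for large $\sigma$, so an admissible $W_{c}$ reaching this region would be unbounded. If $x=\lambda$, $q=0$, and $y>0$, then $\partial_{\tau}h>0$ for large $\sigma$, so $W$ would leave the strip. Hence $W$ is bounded.

(i) No saddle point is real, since $z\notin\R$. Let $t$ be dominant with $\Im t<0$. By folding, $\bar t\in\overline{W}$, and $h(\bar t)>h(t)=U$, so $\bar t\in W$. Choose $t'$ in a sector of $\{h>U\}$ at $t$ that does not belong to $W$, so close to $t$ that $\bar{t'}\in W$. Then choose $c$ with $U<c<h(t')$ and $\bar{t'}\in W_{c}$. The component of $\{h>c\}$ containing $t'$ differs from $W_{c}$. By the maximum principle, it is unbounded or contains a non-zero point of $\Pi$. Folding in $\tau$ maps it into $W_{c}$, contrary to the admissibility of $c$.

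(ii) and (iii) If $z$ is imaginary or real, the Jordan curve $\partial W$ is symmetric about the corresponding axis. It meets this axis in exactly two points, and the segment between them lies in $W$. Now use (F1), (F2), part (i), and Lemma~\ref{lem:basic}(i).
\end{proof}

\subsection{The shape of the zero attractor}

Let $K_{\lambda}$ be the set of all $z\in\C$ with at least two dominant saddle points, counted with multiplicity. In case (B) with $\lambda=1$, we add the points $\pm1$. By Lemmas~\ref{lem:local} and~\ref{lem:large}, $K_{\lambda}$ is compact, and the set of pairs $(z,\lambda)$ with $z\in\hat{\C}\setminus K_{\lambda}$ is open.

\begin{thm}\label{thm:tree}
Let $\lambda>0$. Then $K_{\lambda}\cap\R=[-x_{\lambda},x_{\lambda}]$ for some $x_{\lambda}>0$. For $|x|<x_{\lambda}$, the dominant saddle points are a simple conjugate pair $s_{+}(x)$, $\overline{s_{+}(x)}$, where $\Im s_{+}>0$.
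\begin{enumerate}[{\upshape i)}]
 \item If $\lambda\geq\lambda_{c}$, then $K_{\lambda}=[-x_{\lambda},x_{\lambda}]$. Here $x_{\lambda}=F(\sigma_{\lambda})$ and $\sigma_{\lambda}$ is the smallest positive zero of $F'$, except that $x_{1}=1$ in case {\rm(B)}.
 \item Let $\lambda<\lambda_{c}$ and $S:=\{\sigma>0,\ 0<\tau<b\}$. For $x>0$, there is exactly one saddle point $s_{+}(x)$ in $S$, and for $x>\lambda$, exactly one positive saddle point $s_{0}(x)$. The number $x_{\lambda}$ is the smallest root $x>\lambda$ of
 \begin{equation}
  h(s_{0})=h(s_{+}).
  \label{eq:tie}
 \end{equation}
 The function $F'$ has exactly one zero $s_{\lambda}$ in $S$. With $z_{\lambda}:=F(s_{\lambda})\in Q$, we have
 \[
  K_{\lambda}=[-x_{\lambda},x_{\lambda}]\cup\Gamma\cup\Gamma^{*}\cup(-\Gamma)\cup(-\Gamma^{*}).
 \]
 Here $\Gamma$ is a simple arc from $x_{\lambda}$ to $z_{\lambda}$, and $\Gamma^{*}$ is its complex conjugate. The arc lies in $Q$ except for $x_{\lambda}$ and is analytic except at $z_{\lambda}$. On $\Gamma\cap Q$, the dominant saddle points are the continuations of $s_{0}$ and $s_{+}$. Thus $\Gamma$ is the level curve~\eqref{eq:tie}, or the trajectory $\Re[(s_{0}-s_{+})\,\dd z]=0$, followed from $x_{\lambda}$ until $s_{0}$ and $s_{+}$ coalesce.
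\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:position}(ii), $K_{\lambda}$ meets the imaginary axis only at $0$.

In each case we choose a domain $D$ in the first quadrant, of bounded height, that contains all dominant saddle points when $z\in Q$. Let $N(z)$ be the number of saddle points in $D$, counted with multiplicity. The function $N$ is lower semicontinuous. Since $F\to\lambda$ as $\sigma\to\infty$, the argument principle shows that $N$ is locally constant off $F(\partial D)\cup\{\lambda\}$. By (F1) and (F2), we can evaluate it by the following rule. If $\Re z>0$ and $z$ is close to a point $-\ii y$ that is not the image of a corner of $D$, then $N(z)$ is the number of solutions of $f(\tau)=y$ on the imaginary side of $D$.

\smallskip
\emph{Proof of} (i). In case (B) with $\lambda=1$, we have $F=\coth$ and $\overline{W}\subset\{|\tau|\leq\pi/2\}$, and the claim is immediate. Otherwise, let $D$ be the part of $R$ in the open first quadrant. By Lemma~\ref{lem:R}, $F(\partial D)$ avoids $Q$. Since $f$ takes each positive value once on $(0,\pi/2)$, we get $N=1$ on $Q$. Hence $K_{\lambda}\cap Q=\emptyset$ and $N(x)\leq1$ for $x>0$.

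On $\overline{R}\cap(0,\infty)$, the function $F$ decreases up to $\sigma_{\lambda}$ and increases afterwards. This follows from the monotonicity of $\sigma^{-1}\sinh\sigma$ in case (B), and of $\sigma^{-1}\cosh\sigma$ on $(0,\sigma_{*}]$ in case (E). So for $0<x<x_{\lambda}$, no dominant saddle point is real. None lies on $\partial R$, by Lemma~\ref{lem:R}. Therefore they form one simple conjugate pair.

For $x>x_{\lambda}$, there is a saddle point $s_{0}\in(0,\sigma_{\lambda})$ with $F'(s_{0})<0$. The points of $D$ near $s_{0}$ already cover the points of $Q$ near $x$, so $N(x)=0$. By Lemma~\ref{lem:position}(iii), $s_{0}$ is the only dominant saddle point. As $K_{\lambda}$ is closed, (i) follows.

\smallskip
\emph{Proof of} (ii), \emph{counting.} On the line $\tau=b+\eta$,
\[
 \Im F=\frac{\lambda\sin2\eta}{\cosh2\sigma+\cos2\eta}-\frac{q\tau}{\sigma^{2}+\tau^{2}}.
\]
Fix $\epsilon>0$ so small that, for all $0\leq\eta\leq\epsilon$, this function has a positive derivative in $\sigma>0$. It tends to zero at infinity, so it is negative. In particular, $F$ is not real and $F'\neq0$ at the points of these lines with $\sigma>0$.

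Take $D:=\{\sigma>0,\ 0<\tau<b+\epsilon\}$. The upper side of $D$ is mapped onto a simple arc in $Q$ from the negative imaginary axis to $\lambda$. The lower side is mapped onto $(\lambda,\infty)$, because $F'<0$ on $(0,\infty)$ for $\lambda<\lambda_{c}$. These two curves cut off an unbounded simply connected domain $Q_{2}\subset Q$. The function $f$ takes every real value once on $(0,\rho)$, and every value above $f(b+\epsilon)>0$ once on $(\rho,b+\epsilon)$. Hence $N=2$ on $Q_{2}$, and $N=1$ on the part of the right half-plane outside $\overline{Q_{2}}$. By semicontinuity, $N\leq1$ off $Q_{2}$.

It follows that $K_{\lambda}\cap Q\subset Q_{2}$, and that all critical values of $F$ on $D$ lie in $Q_{2}$. The map $F$ from $D\cap F^{-1}(Q_{2})$ to $Q_{2}$ is proper of degree two. The components of its domain are simply connected, by the argument principle and the simple connectivity of $D$ and $Q_{2}$. By the Riemann--Hurwitz formula, $F'$ has at most one zero in $D$. If it exists, we call it $s_{\lambda}$ and put $z_{\lambda}=F(s_{\lambda})$.

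\smallskip
\emph{The real axis.} Let $z$ tend to $x>0$ from above. The unique saddle point in $D$ has $\Im F>0$. On the other hand, $\Im F<0$ at the points of $D$ that are close to a point of the upper or lower side, or have large $\sigma$. So the saddle point has a limit $s_{+}(x)\in D$. As $N(x)\leq1$, it is unique, simple, and analytic in $x$, and it lies in $S$.

The dominant saddle points are therefore among the simple points $s_{+}$, $\overline{s_{+}}$, and $s_{0}$. The last one exists only for $x>\lambda$. On $(\lambda,\infty)$, put $H(x):=h(s_{0})-h(s_{+})$. By~\eqref{eq:deriv},
\[
 H'(x)=s_{0}-\Re s_{+}.
\]
As $x\to\lambda+$, we have $s_{0}\sim q/(x-\lambda)$, while $s_{+}$ converges. Hence $H\to-\infty$ and $H'\to+\infty$.

A zero of $H'$ means that $F(s)=F(\sigma)$ for $s=s_{+}$ and $\sigma=s_{0}=\Re s$. In case (B) this is impossible, since $\Re\coth s\leq\coth\sigma$ and $\Re(1/s)<1/\sigma$. In case (E), the equation reads
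\[
 \lambda\sigma s\sin\tau=\tau\cosh\sigma\cosh s.
\]
Here $\sin\tau\neq0$, because $\cosh s\neq0$, and the imaginary parts give $\sinh2\sigma=2\lambda\sigma$. So $H'$ has no zero if $\lambda\leq1$, and at most one if $\lambda>1$. In the latter case, $H'<0$ for large $x$, since $s_{0}\sim1/x$ and $s_{+}-\ii\rho\sim\lambda/x$. In all cases, there is $x'\in(\lambda,\infty]$ such that $H'>0$ on $(\lambda,x')$ and $H'<0$ on $(x',\infty)$.

Let $I_{+}$ and $I_{0}$ be the subsets of $(\lambda,\infty)$ on which $s_{+}$ and $s_{0}$, respectively, are dominant. They cover $(\lambda,\infty)$, they are relatively closed by Lemma~\ref{lem:local}, and $H=0$ on their intersection. The pair is dominant for $0<x\leq\lambda$, and so also slightly to the right of $\lambda$. By Lemma~\ref{lem:large}, $I_{+}$ is bounded.

Put $x_{\lambda}:=\max I_{+}$. Then $x_{\lambda}\in I_{+}\cap I_{0}$, so $H(x_{\lambda})=0$. By Lemma~\ref{lem:local}, $H>0$ immediately to the right of $x_{\lambda}$. This forces $x_{\lambda}<x'$. Consequently,
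\begin{equation}
 H'(x_{\lambda})>0 \quad\mbox{ and }\quad H<0 \mbox{ on }(\lambda,x_{\lambda}).
 \label{eq:transversal}
\end{equation}
By connectedness, only the pair is dominant on $(\lambda,x_{\lambda})$. This proves all claims about the real axis.

\smallskip
\emph{The quadrant.} Near a point with exactly two dominant saddle points, both simple, $K_{\lambda}$ is an analytic arc, by Lemma~\ref{lem:local} and~\eqref{eq:deriv}. This applies at every point of $(K_{\lambda}\cap Q)\setminus\{z_{\lambda}\}$. It also applies on $[0,x_{\lambda})$, where the arc must be a piece of the real axis. Near $x_{\lambda}$, Lemmas~\ref{lem:local} and~\ref{lem:position}(i) show that $K_{\lambda}\cap Q$ is the part in $Q$ of the curve~\eqref{eq:tie}. This curve crosses the real axis transversally, by~\eqref{eq:transversal}.

Thus $(K_{\lambda}\cap Q)\setminus\{z_{\lambda}\}$ is a bounded one-dimensional manifold whose closure adds at most the points $x_{\lambda}$ and $z_{\lambda}$. Each of its components is a Jordan curve, or an open arc whose ends converge to these points. Exactly one end converges to $x_{\lambda}$.

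For $z\in Q_{2}$, let $s,s'$ be the two saddle points in $D$. The function $|h(s)-h(s')|$ is continuous and subharmonic in $Q_{2}$. It vanishes on $K_{\lambda}\cap Q$, but on no open set, by~\eqref{eq:deriv}. By the maximum principle, $K_{\lambda}\cap Q$ contains no Jordan curve. This excludes closed components as well as arcs with both ends at $z_{\lambda}$. So there is exactly one component, and it joins $x_{\lambda}$ to $z_{\lambda}$. In particular, $s_{\lambda}$ exists. It lies in $S$ by the choice of $\epsilon$.
\end{proof}

\subsection{The asymptotic behavior off $K_{\lambda}$ and the zero distribution}

By Theorem~\ref{thm:tree}, $\hat{\C}\setminus K_{\lambda}$ is a simply connected domain. The unique dominant saddle point is an analytic function $G=G_{\lambda}(z)$ there. It is the branch of $F^{-1}$ with $G\sim1/z$ at infinity.

\begin{thm}\label{thm:outer}
As $n\to\infty$,
\[
 P_{n}^{(\lambda n)}\!\left(\frac{n(\lambda+z)}{2}\right)=\frac{n!}{\sqrt{2\pi nA(G)}}\,\frac{e^{nzG}g(G)^{\lambda n}}{(2G)^{n}}\left(1+O\left(\frac{1}{n}\right)\right)\!,
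\]
uniformly on compact subsets of $\{(z,\lambda)\mid\lambda>0,\ z\in\hat{\C}\setminus K_{\lambda}\}$. The branch of $\sqrt{A(G)}$ equals $1$ at $z=\infty$.
\end{thm}

\begin{proof}
Apply Lemmas~\ref{lem:local} and~\ref{lem:large} with $m=1$ on a finite cover of the compact set. The local branches of the square root agree on overlaps, because the formulas describe the same sequence.
\end{proof}

\begin{rem}
In case (B) with $\lambda=1$, we have $G=\frac12\log\frac{z+1}{z-1}$, and Theorem~\ref{thm:outer} becomes the formula of~\cite{stampach} for the non-oscillatory region.
\end{rem}

Given orders $a_{n}>0$, we write $p_{n}:=p_{n,a_{n}/n}$ and let $\nu_{n}$ be the normalized zero-counting measure of $p_{n}$. Thus $\nu_{n}$ gives mass $1/n$ to the point $(2x-a_{n})/n$ for each zero $x$ of $P_{n}^{(a_{n})}$, and
\begin{equation}
 \frac{1}{n}\log|p_{n}(z)|=1+\int\log|z-w|\,\dd\nu_{n}(w)+o(1).
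 \label{eq:potential}
\end{equation}

\begin{thm}\label{thm:zeros}
Let $a_{n}/n\to\lambda\in(0,\infty)$. Then the zero set of $p_{n}$ converges to $K_{\lambda}$ in the Hausdorff metric, and $\nu_{n}$ converges weakly to a probability measure $\mu_{\lambda}$ with support $K_{\lambda}$. This measure is symmetric about both axes, has no atoms, and is given by
\[
 \dd\mu_{\lambda}=\frac{1}{\pi}\Im s_{+}(x)\,\dd x \ \mbox{ on }(-x_{\lambda},x_{\lambda}), \qquad
 \dd\mu_{\lambda}=\frac{1}{2\pi}|s_{0}(z)-s_{+}(z)|\,|\dd z| \ \mbox{ on }\Gamma,
\]
where $\Gamma$ is present only for $\lambda<\lambda_{c}$. Its Cauchy transform is $G_{\lambda}$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:outer}, every neighborhood of $K_{\lambda}$ contains all zeros of $p_{n}$ for large $n$, and $n^{-1}\log|p_{n}|\to U_{\lambda}$ off $K_{\lambda}$. Let $\nu$ be a weak limit point of $\nu_{n}$. It is supported on $K_{\lambda}$, and~\eqref{eq:potential} gives
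\[
 1+\int\log|z-w|\,\dd\nu(w)=U_{\lambda}(z), \quad z\notin K_{\lambda}.
\]
Since $K_{\lambda}$ has zero area, $\nu=\Delta U_{\lambda}/(2\pi)$ in the sense of distributions. So the limit exists, and its Cauchy transform is $G_{\lambda}$ by~\eqref{eq:deriv}.

Near all but finitely many points of $K_{\lambda}$, we have $U_{\lambda}=\max(h(s),h(s'))$ with two simple saddle points $s\neq s'$. By~\eqref{eq:deriv}, the normal derivative of $U_{\lambda}$ jumps by $|s-s'|$, which gives the densities. The remaining points carry no mass, because $U_{\lambda}\geq\min_{[0,\ii\rho]}h$ is locally bounded below. The densities are positive away from these points, so the support is all of $K_{\lambda}$. Hence every point of $K_{\lambda}$ is a limit of zeros.
\end{proof}

\subsection{Small orders and the transition}

Put
\[
 L:=\left\{z\in\C\;\middle|\;\rho|z|<\min\left(1,e^{\rho|\Im z|-1}\right)\right\}\!, \qquad
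 U_{0}(z):=\begin{cases}\rho|\Im z|-\log\rho, & z\in L,\\ 1+\log|z|, & z\notin L.\end{cases}
\]
The function $U_{0}$ is continuous, and it is harmonic off $K_{0}:=\partial L\cup(L\cap\R)$. The measure $\mu_{0}:=\Delta U_{0}/(2\pi)$ has the density $\rho/\pi$ on $L\cap\R$ and $|z^{-1}+\ii\rho\operatorname{sgn}\Im z|/(2\pi)$ on $\partial L$. Up to scaling, it is the measure found for $a=1$ in~\cite{bg-euler}.

\begin{thm}\label{thm:zero-ratio}
If $a_{n}\geq1$ and $a_{n}/n\to0$, then $\nu_{n}\to\mu_{0}$ weakly.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:large}, the zeros are uniformly bounded. Pass to a subsequence along which $\nu_{n}\to\nu$, and put $V(z):=1+\int\log|z-w|\,\dd\nu(w)$. We use standard facts of potential theory, see~\cite{ransford}: the functions~\eqref{eq:potential} converge to $V$ in $L^{1}_{\rm loc}$, and their upper limit is at most $V$ at every point.

Let $z\neq0$, $c>U_{0}(z)$, and $h_{0}(s):=\Re(zs)-\log|s|$. In the disc $|zs|\leq1$, the function $h_{0}$ decreases along rays, and $h_{0}\leq1+\log|z|<c$ on the boundary. So its level set $h_{0}=c$ in this disc is a starlike Jordan curve. The points $\pm\ii\rho$ lie outside this curve: either $\rho|z|\geq1$, or $h_{0}(\pm\ii\rho)\leq U_{0}(z)<c$. Using the curve in~\eqref{eq:cauchy}, we get $|p_{n}(z)|\leq e^{nc+o(n)}$. Thus $V\leq U_{0}$ almost everywhere, and hence everywhere by subharmonicity.

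For a lower bound, note that
\[
 g(\ii u)=\prod_{k=0}^{\infty}\left(1-\frac{u^{2}}{(\rho+k\pi)^{2}}\right)^{-1}.
\]
As $a_{n}\geq1$, the Taylor coefficients of $g(\ii u)^{a_{n}}$ are at least those of $(1-u^{2}/\rho^{2})^{-1}$. Put $s=\ii u$ in~\eqref{eq:cauchy}. For $y>0$ and $0\leq j\leq n$ with $n-j$ even, we obtain
\[
 |p_{n}(\pm\ii y)|\geq\rho^{j-n}\frac{(ny)^{j}}{j!}.
\]
Taking $j=n$ if $\rho y\geq1$, and $j=n\rho y+O(1)$ otherwise, gives $V(\pm\ii y)\geq U_{0}(\pm\ii y)$.

Each of the three components of $\C\setminus K_{0}$ meets the imaginary axis. In each of them, the subharmonic function $V-U_{0}\leq0$ therefore attains the value zero and vanishes identically. So $\nu=\mu_{0}$.
\end{proof}

\begin{cor}\label{cor:transition}
The map $\lambda\mapsto\mu_{\lambda}$ is weakly continuous on $[0,\infty)$. For every $\lambda\in[0,1]$, the normalized zero-counting measures of the polynomials~\eqref{eq:problem} converge weakly to the image of $\mu_{\lambda}$, taken in case {\rm(B)}, under the map $\zeta=(\lambda+z)/2$.
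\end{cor}

\begin{proof}
The second claim follows from Theorems~\ref{thm:zeros} and~\ref{thm:zero-ratio} with $a_{n}=1+\lambda(n-1)$. For the first, let $\lambda_{k}\to\lambda$ and fix a metric for weak convergence. Choose increasing degrees $n_{k}$ such that, for the order $\max(1,\lambda_{k}n_{k})$, the measure $\nu_{n_{k}}$ is within $1/k$ of $\mu_{\lambda_{k}}$. The same theorems give $\nu_{n_{k}}\to\mu_{\lambda}$.
\end{proof}

\subsection{The number of real zeros}

Put $\theta(x):=\Im\Phi(s_{+}(x);x)$, with the principal value of $\log s$. By~\eqref{eq:deriv} and Lemma~\ref{lem:position}(ii), $\theta'=\Im s_{+}>0$ and $\theta(0)=-\pi/2$. For $0<\lambda<\lambda_{c}$, Theorem~\ref{thm:zeros} therefore gives
\[
 r(\lambda):=\mu_{\lambda}(\R)=1+\frac{2}{\pi}\theta(x_{\lambda})\in(0,1).
\]

\begin{thm}\label{thm:real}
The number of real zeros of $P_{n}^{(a)}$, counted with multiplicity, is
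\[
 n\,r(a/n)+O(1), \quad n\to\infty,
\]
uniformly for $a/n$ in compact subsets of $(0,\lambda_{c})$. If $a/n\to\lambda\in[\lambda_{c},\infty)$, it is $n-o(n)$.
\end{thm}

\begin{proof}
Let $\lambda=a/n<\lambda_{c}$. By~\eqref{eq:transversal} and Lemma~\ref{lem:local}, $x_{\lambda}$ is continuous in $\lambda$, so the estimates below are locally uniform.

For real $x$, the terms of~\eqref{eq:local} belonging to $s_{+}$ and $\overline{s_{+}}$ are conjugate, since the contour can be chosen symmetric. The term belonging to $s_{0}$ is needed only near $x_{\lambda}$, and its relative size is $O(e^{nH(x)})$. Hence, on $[0,x_{\lambda}]$,
\begin{equation}
 p_{n,\lambda}(x)=\sqrt{\frac{2}{\pi n|A(s_{+})|}}\;e^{nU_{\lambda}(x)}\bigl[\cos(n\theta(x)+\vartheta(x))+\varepsilon_{n}(x)\bigr],
 \label{eq:cos}
\end{equation}
where $\vartheta$ is a smooth branch of $-\frac12\arg A(s_{+})$. By~\eqref{eq:transversal}, there is $\kappa>0$ such that
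\[
 |\varepsilon_{n}(x)|+\frac{1}{n}|\varepsilon_{n}'(x)|=O\left(\frac{1}{n}+e^{-\kappa n(x_{\lambda}-x)}\right)\!.
\]
The bound on the derivative comes from Cauchy's estimate on discs of radius $1/n$, as~\eqref{eq:local} holds for complex $z$.

Fix a large constant $C$. For large $n$, each half-period between consecutive extrema of the cosine in $[0,x_{\lambda}-C/n]$ contains exactly one zero, and this zero is simple. This accounts for $n(\theta(x_{\lambda})-\theta(0))/\pi+O(1)$ zeros. There is no zero with $x\geq x_{\lambda}+C/n$. Indeed, near $x_{\lambda}$ the term belonging to $s_{0}$ outweighs the other two, and farther away Theorem~\ref{thm:outer} applies.

On the disc $|z-x_{\lambda}|\leq5C/n$, we have $p_{n,\lambda}=O(n^{-1/2}e^{nU_{\lambda}(x_{\lambda})})$, and a lower bound of the same order holds at $x_{\lambda}+C/n$. By Jensen's formula, there are $O(1)$ zeros with $|x-x_{\lambda}|\leq C/n$. Doubling the count, by symmetry, proves the first claim.

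If $a/n\to\lambda\geq\lambda_{c}$, then~\eqref{eq:cos}, with the parameter $a/n$, holds with $\varepsilon_{n}=O(1/n)$ on every compact interval $J\subset(-x_{\lambda},x_{\lambda})$. It yields $n\mu_{\lambda}(J)-o(n)$ sign changes, and $\mu_{\lambda}(J)$ can be made arbitrarily close to $1$.
\end{proof}

\begin{example}
The polynomials $E_{n}^{(n)}$ correspond to $\lambda=1<\lambda_{c}$ in case (E). Here $s_{\lambda}$ solves $\cosh s=s$. A numerical evaluation, which is not used in any proof, gives $x_{\lambda}\approx1.46$, $z_{\lambda}\approx1.58-0.22\,\ii$, and $r(1)\approx0.83$. So about one sixth of the zeros are non-real.
\end{example}

\section{Final remarks and open problems}

\subsection{A remark on the critical ratio for the Euler polynomials}

In case (E), $\lambda_{c}^{-1/2}=\max_{\sigma>0}\sigma/\cosh\sigma=0.66274\ldots$ is the Laplace limit, known from Kepler's equation~\cite[Sec.~4.8]{finch}. The threshold also has a meaning in free probability. Since $G_{\lambda}$ inverts $F$, the function $\lambda\tanh s=F(s)-1/s$ is the $R$-transform of $\mu_{\lambda}$. For $\lambda\geq\lambda_{c}$, this is a measure on $\R$. For $\lambda<\lambda_{c}$, the function $G_{\lambda}$ has a branch point at $z_{\lambda}\notin\R$. Hence, for $\lambda>0$, the function $\lambda\tanh s$ is the $R$-transform of a compactly supported probability measure on $\R$ if and only if $\lambda\geq\lambda_{c}$.

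\subsection{Open problem: Negative and complex orders}

Our proofs use $\lambda>0$ in an essential way, since for $\lambda<0$ the height function is not superharmonic. For negative integer orders, the generating functions are entire and, after a rotation, belong to the Laguerre--P\'olya class considered in~\cite{cj}. For other negative orders, the contour is obstructed by branch points. We expect the zero distribution to depend then on the distance of $a$ from the integers. It would be interesting to describe this dependence, and the zero attractor for complex $\lambda$.

\subsection{Open problem: The behavior near the tips}

Formula~\eqref{eq:local} covers all points except those with a multiple dominant saddle point and the points $\pm1$ in case (B) with $\lambda=1$. Near $z_{\lambda}$, one expects the usual Airy approximation. A harder question is to find an approximation that stays uniform as $\lambda\to0$, when the tips approach each other in pairs and close the curve $\partial L$.

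\end{document}
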